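\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\G}{\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf A single far-field pattern determines a generic penetrable obstacle and its refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the scattering of one time-harmonic plane wave by a bounded penetrable obstacle in $\R^N$, $N\ge2$, whose refractive index is an unknown constant or polynomial. Recent counterexamples show that the far-field pattern need not determine a smooth obstacle. We prove that such examples are exceptional. For a residual set of smooth shapes, the far-field pattern of \emph{any} single plane wave, at \emph{any} wavenumber, determines both the shape and the index among \emph{all} smooth obstacles with connected exterior. No corner, convexity, smallness or closeness condition is needed. Under a priori bounds, global uniqueness holds on an open and dense set of shapes, and hence for a dense set of real-analytic ones.
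\end{abstract}

\section{Introduction and main results}\label{Sec:1}

Let a plane wave $u^{\mathrm{in}}(x)=\exp(ikx\cdot d)$, with $k>0$ and $d\in\s^{N-1}$, illuminate a penetrable obstacle $D\subset\R^N$, $N\geq 2$. By an obstacle we mean a nonempty bounded open set whose exterior $D^e=\R^N\setminus\overline D$ is connected. The total field $u=u^{\mathrm{in}}+u^{\mathrm{sc}}\in H^2_{\mathrm{loc}}(\R^N)$ solves
\begin{equation}\label{eq:Helm}
\Delta u+k^2qu=0\quad\text{in }\R^N,\qquad q=1+(n-1)\chi_D,
\end{equation}
and $u^{\mathrm{sc}}$ is radiating, that is, it satisfies the Sommerfeld condition. We call the medium $(D,n)$ \emph{admissible} if $n$ is a polynomial with complex coefficients such that
\[
\ima n\ge0\quad\text{in }D,\qquad n\neq1\quad\text{at every point of }\partial D .
\]
The principal example is a homogeneous obstacle, for which $n$ is constant. For admissible media the scattering problem has exactly one solution \cite[Chapter 8]{CK}, and the far-field pattern $u^\infty$ is defined by
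\[
u^{\mathrm{sc}}(x)=|x|^{(1-N)/2}e^{ik|x|}\bigl(u^\infty(x/|x|)+o(1)\bigr),\qquad |x|\to\infty .
\]

We study whether $u^\infty$, for one $k$ and one $d$, determines $D$. This is a long-standing question; see \cite[question (ii)]{EH18}. With all incident directions, uniqueness is classical \cite{Isakov90,KK}. With one direction, it is known within the class of homogeneous balls \cite{HLL}, and otherwise the available global results exploit special boundary points. Elschner and Hu \cite{EH15,EH18} and Hu, Salo and Vesalainen \cite{HSV} proved uniqueness within the classes of convex polygons and polyhedra, using the fact that corners always scatter \cite{BPS,PSV}. Related results use points of high curvature \cite{BL} or weakly singular points \cite{LHY}. The free boundary methods of Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} allow a corner to be replaced by a point where the boundary is not analytic and the field does not vanish. In particular, they distinguish two obstacles if \emph{both} have nowhere analytic boundaries.

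These arguments show that a singular point of one obstacle cannot be exposed outside the other. They give no information when the first obstacle is enclosed by the second, or when both are analytic. Uniqueness can really fail in this situation. For $N=2,3$ and every large constant $n$, Wu and Yang \cite{WY} have constructed strictly convex analytic obstacles $D_1\Subset D_2$ with index $n$ and with the same far-field pattern for a given plane wave. If arbitrary smooth indices are allowed, uncountably many supports can share one pattern \cite{Unc}.

The purpose of this article is to prove that global uniqueness nevertheless holds for a generic shape. For $1\le M\le\infty$, let $\cD^M$ be the space of obstacles with $C^M$ boundary, equipped with the $C^M$ topology (see Section \ref{Sec:2}). This is a Baire space, so its residual subsets are dense. Let $\cP_\ell$ be the space of polynomials of degree at most $\ell$. We write $u_j$ and $u_j^\infty$ for the total field and far-field pattern of $(D_j,n_j)$.

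\begin{thm}\label{thm:1}
There exist a residual set $\cG\subset\cD^\infty$ and integers $M=M(N,\ell)$, $\ell\ge 0$, with the following property. Let $(D_1,n_1)$ and $(D_2,n_2)$ be admissible media with $D_1\in\cG$, $D_2\in\cD^M$ and $n_1,n_2\in\cP_\ell$. If $u_1^\infty=u_2^\infty$ on $\s^{N-1}$ for one wavenumber $k>0$ and one direction $d\in \s^{N-1}$, then
\[
D_1=D_2\qquad\text{and}\qquad n_1=n_2 .
\]
\end{thm}

The set $\cG$ does not depend on $k$, $d$, $\ell$ or the indices, and the competitor $D_2$ is not required to be generic. Thus a generic obstacle is identified, among all smooth admissible media, by each one of its far-field patterns. By \cite{WY}, one cannot take $\cG=\cD^\infty$ for $N=2,3$, even for convex obstacles with a known constant index.

Generic smooth boundaries are nowhere analytic. The next result shows that uniqueness does not depend on this feature.

\begin{thm}\label{thm:2}
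Let $M=M(N,\ell)$, let $\cK\subset\cD^M\times\cP_\ell$ be a compact set of admissible media, and let $I\subset(0,\infty)$ be compact. There is an open and dense set $\mathcal O\subset\cD^\infty$ with the following property. If $(D_1,n_1),(D_2,n_2)\in\cK$, $D_1\in\mathcal O$, and $u_1^\infty=u_2^\infty$ for one $k\in I$ and one $d\in\s^{N-1}$, then $D_1=D_2$ and $n_1=n_2$.
\end{thm}

A typical $\cK$ is given by the usual a priori bounds, with arbitrary constants: the obstacles lie in a fixed ball and have uniformly $C^{M,1}$ boundaries, the coefficients of $n$ are bounded, and $|n-1|\ge c$ on $\partial D$. Such classes contain open subsets of $\cD^\infty$. Since analytic obstacles are dense in $\cD^\infty$, Theorem \ref{thm:2} covers a dense set of them.

As a byproduct, one measurement also tells a generic penetrable obstacle from a sound-soft one.

\begin{thm}\label{thm:3}
Let $(D_1,n_1)$ be admissible with $D_1\in\cG$. For every $k$ and $d$, its far-field pattern differs from that of every sound-soft obstacle $D_2\in\cD^\infty$.
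\end{thm}

The idea of the proof is that the field is complex, while the displacement of a boundary is real. Suppose that $D_1$ is hidden inside $D_2$. A deformation of $D_1$ must then be compensated by a deformation of $D_2$, which has to satisfy two real equations. We show that this imposes infinitely many independent conditions on the deformation of $D_1$. The main difficulties are that $\partial D_2$ may touch $\partial D_1$, that the field may vanish on $\partial D_2$, and that $k$ may be an interior eigenvalue for $D_2$. The use of transversality with respect to the domain goes back to Uhlenbeck \cite{Uhl} and Henry \cite{Henry}. The small-scale perturbations below play the role of Henry's rapidly oscillating solutions. Generic uniqueness for potentials, with data at all frequencies, was studied by Stefanov \cite{Stef}.

Section \ref{Sec:2} collects preliminaries. In Section \ref{Sec:3} we show that a generic interface carries no accidental relations between solutions. Section \ref{Sec:4} treats the zeros of the total field and proves Theorem \ref{thm:3}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{Sec:5}.

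\section{Preliminaries}\label{Sec:2}

We use without further comment Rellich's lemma, unique continuation for $\Delta+V$ with $V\in L^\infty$, and standard elliptic regularity. In particular, if $\partial D$ is smooth, local solutions of \eqref{eq:Helm} are $C^{1,\alpha}$ for all $\alpha<1$ and are smooth up to $\partial D$ from each side, with the corresponding local estimates.

Let $D\in\cD^M$ have boundary $\G$ and outer unit normal $\nu$. Fix a smooth vector field $X$ pointing out of $D$ along $\G$, with $X=\nu$ on $\G$ if $D$ is smooth. For small real $g\in C^M(\G)$, put $x_g(y)=y+g(y)X(y)$ and let $D_g$ be the obstacle bounded by $x_g(\G)$. The charts $g\mapsto D_g$ define the topology of $\cD^M$, which is second countable.

The remaining parameters $p=(k,d,n)$ lie in the finite-dimensional manifold $\Pi_\ell=(0,\infty)\times\s^{N-1}\times\cP_\ell$, on which we use local coordinates. Let $G_{g,p}(x,y)$ be the radiating Green function of $-(\Delta+k^2q)$ for the medium $(D_g,n)$. It is symmetric in $x$ and $y$. Set
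\[
\cS_{g,p}\sigma(x)=\int_\G G_{g,p}(x,x_g(y))\,\sigma(y)\,ds(y),\qquad \sigma\in H^{-1/2}(\G).
\]
The first lemma is a form of the classical differentiability with respect to the domain; compare \cite{Hettlich,Henry}.

\begin{lem}\label{lem:diff}
For each $m$ there is an integer $r=r(m)\ge m+1$ with the following property. Let $M\ge r$, $D\in\cD^M$, $p_0=(k_0,d_0,n_0)$, and let $(D,n_0)$ be admissible. For $(g,p)$ near $(0,p_0)$ in $C^r(\G)\times\Pi_\ell$, the scattering problem has a unique solution $u$, and the following hold.
\begin{enumerate}
\item[(a)] The field $u|_{D_g^e}$ has an extension $\hat u$ such that $(g,p)\mapsto\hat u\in C^m(\overline B)$ is of class $C^2$ for every ball $B$. The value of $u$ at a fixed point of $D$ is also of class $C^2$. At such a point, and on $\overline{D_g^e}$, the derivatives in the directions $h\in C^r(\G)$ and $b\in\cP_\ell$ are
\begin{equation}\label{eq:der}
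\partial_gu[h]=\cS_{g,p}(f_{g,p}h),\qquad \partial_nu[b]=k^2\int_{D_g}G_{g,p}(\cdot,y)\,b(y)u(y)\,dy .
\end{equation}
Here $f_{g,p}=k^2J_g\cdot((n-1)u)\circ x_g$, and $J_g>0$ is the Jacobian of $(y,t)\mapsto y+tX(y)$ at $t=g(y)$.
\item[(b)] There are finitely many points $z_j\in D$ such that the operator
\[
T_{g,p}\sigma=\bigl((\cS_{g,p}\sigma)\circ x_g,\ (\cS_{g,p}\sigma(z_j))_j\bigr),
\]
with first component in $H^{1/2}(\G)$, is norm continuous in $(g,p)$ and satisfies
\begin{equation}\label{eq:below}
\|\sigma\|_{H^{-1/2}(\G)}\le C\|T_{g,p}\sigma\| .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Extend $x_g$ to a diffeomorphism $\Psi_g$ of $\R^N$ that is affine in $g$ and equals the identity away from $\G$. The function $u\circ\Psi_g$ solves a transmission problem with the fixed interface $\G$, whose coefficients depend smoothly on $(g,p)$. By Schauder theory this problem is invertible at $(0,p_0)$ in piecewise H\"older spaces, so its solution depends smoothly on $(g,p)$. Extend the exterior part by a fixed linear extension operator and compose with $\Psi_g^{-1}$. The result is $C^2$ in $(g,p)$ after a loss of finitely many derivatives. Differentiating \eqref{eq:Helm} in the sense of distributions gives \eqref{eq:der}.

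The continuity in (b) follows from the variational form of the pulled-back problem. It is therefore enough to prove \eqref{eq:below} at $(0,p_0)$. The exterior Dirichlet problem is well posed, and the interior one is Fredholm. Choose the $z_j$ so that no nontrivial solution of the homogeneous interior problem vanishes at all of them. Then $T\sigma$ controls the local $H^1$ norm of $\cS\sigma$ on both sides of $\G$. Since $\sigma=\partial_\nu(\cS\sigma)|_{D}-\partial_\nu(\cS\sigma)|_{D^e}$, we obtain \eqref{eq:below}.
\end{proof}

The next lemma replaces the Sard--Smale theorem. In our applications, $Y$ is a finite-dimensional manifold or the product of one with $\cD^M$.

\begin{lem}\label{lem:slice}
Let $Z\subset\cD^\infty\times Y$ be a Borel set. Suppose that for each $(D,y_0)\in Z$ there are a neighborhood $\mathcal N$, a bounded map $\tau:Z\cap\mathcal N\to\R^l$, and a space $H\subset C^\infty(\partial D;\R)$ with $l<\dim H<\infty$, such that
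\begin{equation}\label{eq:lip}
\|\tilde g-g\|_{L^\infty}\le C|\tau(\tilde\omega)-\tau(\omega)|
\end{equation}
whenever $\omega=(D_g,y)$ and $\tilde\omega=(D_{\tilde g},\tilde y)$ belong to $Z\cap\mathcal N$ and $\tilde g-g\in H$. Then the projection of $Z$ to $\cD^\infty$ is meagre.
\end{lem}

\begin{proof}
By second countability it suffices to consider the projection $A\subset C^\infty(\partial D;\R)$ of one set $Z\cap\mathcal N$. As a projection of a Borel set, $A$ has the Baire property \cite[Theorem 21.6]{Kechris}. By \eqref{eq:lip}, its intersection with any translate of $H$ is a Lipschitz image of a bounded subset of $\R^l$. Hence it is nowhere dense in that translate. Since $H$ is complemented, the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris} shows that $A$ is meagre.
\end{proof}

\section{Solutions near a generic interface}\label{Sec:3}

For $D\in\cD^\infty$, $k>0$ and any polynomial $n$, write
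\[
L_n=\Delta+k^2(1+(n-1)\chi_D).
\]
A \emph{piece} of $\G=\partial D$ is a nonempty connected open subset, and $\nabla_\G$ is the tangential gradient. We consider local $H^2$ solutions of
\begin{equation}\label{eq:sys}
L_nv=-k^2\chi_D\,bw,\qquad L_{\tilde n}w=0,
\end{equation}
where $n,\tilde n,b$ are polynomials.

\begin{lem}\label{lem:gen}
There is a dense $G_\delta$ set $\cG_0\subset\cD^\infty$ such that, for $D\in\cG_0$, no nonzero polynomial vanishes on a piece of $\G$, and the following holds. There are no $k,n,\tilde n,b$ and no solution of \eqref{eq:sys} near a point of $\G$ for which a relation $R=0$ of one of the types below holds on a piece of $\G$, while the listed quantities are all nonzero at some point of this piece.
\begin{enumerate}
\item[(i)] $R=v$. Nonzero: $\partial_\nu v$.
\item[(ii)] $R=v$. Nonzero: $b$, $w$.
\item[(iii)] $b=0$, $\tilde n=n$, and $R=\ima((n-1)vw)$ or $R=\ima((n-1)v)$. Nonzero: $\ima n$, $v$, $w$.
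\item[(iv)] $b=0$, $\tilde n=n$ is real, and $R=\ima(vw)$. Nonzero: $n-1$, $v$, $\nabla_\G\arg v$, $\nabla_\G(w/\bar v)$.
\item[(v)] $\tilde n=n$; the function $v$ is only defined on the side of $D$, is smooth up to $\G$ and vanishes on $\G$; and $R=\ima(\bar f\,\partial_\nu v)$ with $f=(n-1)w$. Nonzero: $\partial_\nu v$, $f$, $\nabla_\G\arg f$.
\end{enumerate}
\end{lem}

\begin{proof}
We add a very small bump to the interface and show that the relation cannot survive. The proof has four steps.

{\bf Step 1. Reduction to uniform bounds.}
Fix one of the relations, an integer $A$, and concentric balls $B_j=B(z,j\delta)$, $1\le j\le4$, with rational $z$ and $\delta$. Let $\mathcal A$ be the set of all $D$ with $\G\cap B_1\ne\emptyset$ for which there are $k,n,\tilde n,b$ and a solution in $B_4$ such that:
\begin{itemize}
\item $R=0$ on $\G\cap B_4$, and the listed quantities have modulus at least $1/A$ on $\G\cap B_2$;
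\item $k$, $1/k$, $|v|$, $|w|$ and the degrees and coefficients of $n,\tilde n,b$ are bounded by $A$;
\item $\delta^2k^2(1+|n|+|\tilde n|)\le c_N$ in $B_4$.
\end{itemize}
Here $c_N$ is so small that the Dirichlet problems below are solvable by a Neumann series. The countably many sets $\mathcal A$ cover all obstacles that we wish to exclude. It suffices to prove that each is nowhere dense.

Suppose that $\mathcal A$ is dense in a neighborhood of some $D\in\mathcal A$. For some $m\ge4$, this neighborhood contains all smooth $D_g$ with $\|g\|_{C^m}$ small. Pick $x_0\in\G\cap B_1$ and a local parametrization $x(\cdot)$ of $\G$ such that $x(0)=x_0$ and $x'(0)$ is an isometry. Fix $\psi\in C_c^\infty(\{\xi\in\R^{N-1}:|\xi|<1\})$ with $\psi\ge0$ and $\int\psi=1$. For small $t>0$ define
\[
s=m+7,\qquad \varepsilon=t^{s},\qquad g_t(x(t\xi))=\varepsilon\psi(\xi).
\]
Choose $D_g\in\mathcal A$ with $\|g-g_t-2\varepsilon^2\|_{C^m}\le\varepsilon^2$, so that $D\subset D_g$. Let $k,n,\tilde n,b,v,w$ be the data belonging to $D_g$. They depend on $t$, but all estimates below are uniform. We let $t\to0$ along a sequence for which the bounded coefficients that appear converge.

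{\bf Step 2. Expansion of the relations (i)--(iv).}
Let $(v^0,w^0)$ solve \eqref{eq:sys} in $B_3$ for the unperturbed obstacle $D$, with the same boundary values as $(v,w)$. Since $\G$ is fixed and smooth, the derivatives of $v^0,w^0$ of any given order are bounded near $x_0$ on each side of $\G$, uniformly in $t$. Let $G,\tilde G$ be the Dirichlet Green operators of $-L_n,-L_{\tilde n}$ in $B_3$ for $D$. With $\Lambda=D_g\setminus D$ we have
\begin{align*}
w-w^0&=k^2\tilde G\bigl[\chi_\Lambda(\tilde n-1)w\bigr],\\
v-v^0&=k^2G\bigl[\chi_\Lambda((n-1)v+bw)\bigr]+e,\qquad e=k^2G\bigl[\chi_Db(w-w^0)\bigr].
\end{align*}
The kernels are $O(|x-y|^{2-N})$, logarithmic if $N=2$, and their gradients are $O(|x-y|^{1-N})$. Hence $v-v^0$ and $w-w^0$ are $o(\varepsilon)$ uniformly and tend to zero in $C^1$. Also $\|e\|_{C^1}=o(\varepsilon)$, and $e=0$ if $b=0$. By the same bounds, an integral over $\Lambda$ may be replaced by the integral over $\G$ with weight $g_t$, and $v,w$ in it by $v^0,w^0$, at the cost of $O(\varepsilon^2|\log\varepsilon|)$.

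Let $R^0$ be the expression $R$ formed with $v^0,w^0$. We expand the identity $R(x+g(x)\nu(x))=0$, using that $v^0,w^0$ are bounded in $C^{1,1/2}$. For $x\in\G$ near $x_0$ this gives
\begin{equation}\label{eq:star}
R^0(x)+g_t(x)\partial_\nu R^0(x)+k^2\int_\G K(x,y)g_t(y)\,ds(y)+e(x)=O(\varepsilon^{3/2}).
\end{equation}
The kernel is
\[
K(x,y)=\begin{cases}
G(x,y)\,((n-1)v^0+bw^0)(y)&\text{in (i), (ii)},\\
\ima\bigl[(n(x)-1)(n(y)-1)G(x,y)Q(x,y)\bigr]&\text{in (iii)},\\
(n(y)-1)G(x,y)\ima Q(x,y)&\text{in (iv)},
\end{cases}
\]
where $Q=v^0(y)w^0(x)+v^0(x)w^0(y)$, except that $Q=v^0(y)$ for the second relation in (iii). In particular $R^0=O(\varepsilon)$ on $\G$ near $x_0$. By Taylor's formula,
\begin{equation}\label{eq:poly}
R^0(x(t\xi))=(\text{a polynomial in $\xi$ of degree}<2s)+O(\varepsilon^2),
\end{equation}
locally uniformly in $\xi$. We shall use that a locally uniform limit of polynomials of bounded degree is a polynomial.

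{\bf Step 3. Exclusion of (i)--(iv).}
In case (i), put $x=x(t\xi)$ in \eqref{eq:star} and divide by $\varepsilon$. In the limit, a nonzero multiple of $\psi$ is a polynomial, which is false.

In the other cases let $x=x(t\xi)$ with $|\xi|>1$, so that $g_t(x)=0$. Write $y=x(t\xi')$ with $\xi'\in\operatorname{supp}\psi$, and put $\zeta=\xi-\xi'$. If $E$ is the fundamental solution of $-\Delta$ in $\R^N$, restricted to $\R^{N-1}$, then
\[
t^{N-2}G(x,y)=E(\zeta)+c_t+o(1).
\]
The constant $c_t$ is zero for $N\ge3$ and is $O(|\log t|)$ for $N=2$. In cases (ii) and (iii) it follows that
\[
t^{N-2}K(x,y)=cE(\zeta)+c_t'+o(1),\qquad c\ne0,
\]
with a constant $c_t'$. Indeed, in (ii) we have $c=\lim(bw^0)(x_0)$. In (iii) the number $(n(x_0)-1)Q(x_0,x_0)$ has a real nonzero limit, and $c$ is this limit times $\lim\ima n(x_0)$.

In case (iv) put $\rho=\real(w^0/\overline{v^0})$. Then $w^0=\rho\overline{v^0}+O(\varepsilon)$ on $\G$, and so
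\[
\ima Q(x,y)=(\rho(x)-\rho(y))\,\ima\bigl(v^0(y)\overline{v^0(x)}\bigr)+O(\varepsilon).
\]
Let $\alpha,\beta\ne0$ be the limits of $\nabla_\G\rho(x_0)$ and $\nabla_\G\arg v^0(x_0)$. We obtain
\[
t^{N-4}K(x,y)=c\,(\alpha\cdot\zeta)(\beta\cdot\zeta)E(\zeta)+(\text{a quadratic polynomial in }\zeta)+o(1),\qquad c\neq0 .
\]

Now divide \eqref{eq:star} by $\varepsilon t$ in (ii), (iii) and by $\varepsilon t^3$ in (iv). Note that $e(x)=e(x_0)+o(\varepsilon t)$ and $\varepsilon^{1/2}=o(t^3)$. By \eqref{eq:poly},
\begin{equation}\label{eq:conv}
F*\psi\ \text{ is a polynomial on }\{|\xi|>1\},
\end{equation}
where $F=E$ or $F=(\alpha\cdot\zeta)(\beta\cdot\zeta)E$. For $N=2$ this is impossible, since $F*\psi$ grows like $\log|\xi|$ or $\xi^2\log|\xi|$. For $N\ge3$ the function $F$ is homogeneous and is the leading term of $F*\psi$ at infinity, so $F$ would be a nonzero homogeneous polynomial. But $F$ has negative degree, or has degree $0$ and vanishes on $\alpha^\perp$, or has degree $1$ and is even. This is a contradiction.

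The claim about polynomials is proved in the same way. A nonzero polynomial $v$ of least degree vanishing on a given piece has $\partial_\nu v\neq0$ somewhere on it. The argument for (i) applies with $v^0=v$, $K=0$ and $e=0$.

{\bf Step 4. Exclusion of (v).}
Define $w^0$ as in Step 2. By Schauder estimates, $v$ is bounded in $C^3(\overline{D_g}\cap B_3)$. Since it vanishes on $\partial D_g$,
\[
v(y)=-g(y)\int_0^1\nu(y)\cdot\nabla v(y+\theta g(y)\nu(y))\,d\theta,\qquad y\in\G\cap B_2 .
\]
Thus $v=-g_t\partial_\nu v+O(\varepsilon^2)$ on $\G\cap B_2$. Off the support of $g_t$, this trace is $O(\varepsilon^2)$ in $C^2$.

Fix a smooth domain $D_*\subset D\cap B_2$ that coincides with $D$ near $x_0$. Fix also a cutoff $\chi$ on $\partial D_*$, supported in $\G$ and equal to $1$ near $x_0$. In $D_*$ write $v=v^0+v^1+v^2$. Here $v^1$ is harmonic with boundary values $\chi v$, and $v^0$ solves $(\Delta+k^2n)v^0=-k^2bw^0$ with boundary values $(1-\chi)v$. The remainder $v^2$ vanishes on $\partial D_*$ and solves
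\[
(\Delta+k^2n)v^2=-k^2\bigl(nv^1+b(w-w^0)\bigr).
\]
We have $\|v^1\|_{L^\infty}=O(\varepsilon)$ and $\|v^1\|_{L^1}=o(\varepsilon)$. Hence the right side is $o(\varepsilon)$ in $L^{2N}$, and $\|v^2\|_{C^1}=o(\varepsilon)$. The function $R^0=\ima(\overline{(n-1)w^0}\,\partial_\nu v^0)$ is uniformly smooth on $\G$ near $x_0$, so it satisfies \eqref{eq:poly}.

Let $P(x,y)$ be the normal derivative of the Poisson kernel of $D_*$. It is real, and $t^NP(x,y)\to c|\zeta|^{-N}$ with $c\ne0$, in the notation of Step 3. For $|\xi|>1$ the relation $R=0$ on $\partial D_g$ now gives
\[
R^0(x)-\int_\G P(x,y)\,\ima\bigl(\overline{f(x)}\,\partial_\nu v(y)\bigr)g_t(y)\,ds(y)=o(\varepsilon).
\]
On the support of $g_t$, the same relation shows that $\partial_\nu v/f$ is real up to $O(\varepsilon/t)$. This quotient has a nonzero limit. Therefore
\[
t^{-1}\ima\bigl(\overline{f(x)}\,\partial_\nu v(y)\bigr)\to c'\,\beta\cdot\zeta,\qquad c'\ne0,\qquad \beta=\lim\nabla_\G\arg f(x_0)\neq0 .
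\]
Dividing by $\varepsilon$, we obtain \eqref{eq:conv} with $F=(\beta\cdot\zeta)|\zeta|^{-N}$. This function has negative degree, which is again a contradiction.
\end{proof}

We only need the following consequences.

\begin{lem}\label{lem:cons}
Let $D\in\cG_0$ and let $B$ be a ball meeting $\G$.
\begin{enumerate}
\item[(a)] If $L_nv=0$ in $B$ and $v=0$ on a piece of $\G\cap B$, then $v\equiv0$.
\item[(b)] If $L_{n_j}v_j=0$ in $B$ for $j=1,2$, $v_2\not\equiv0$, and $v_1=v_2$ on $\G\cap B$, then $n_1=n_2$.
\end{enumerate}
Suppose further that $(D,n)$ is admissible, with total field $u$.
\begin{enumerate}
\item[(c)] If $L_nw=0$ in $B$ and $\ima((n-1)uw)=0$ on $\G\cap B$, then $w=c\bar u$ in $B$ for some $c\in\R$.
\item[(d)] Let $b$ be a polynomial and let $\phi\in H_0^1(D)$ solve $(\Delta+k^2n)\phi=-k^2bu$ in $D$. If $\overline{(n-1)u}\,\partial_\nu\phi$ is real on $\G$, then $\partial_\nu\phi=0$ and $b=0$.
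\end{enumerate}
\end{lem}

\begin{proof}
(a) By (i), the Cauchy data of $v$ vanish on the piece. Unique continuation gives $v\equiv0$.

(b) Apply (ii) to $v=v_1-v_2$, $w=v_2$ and $b=n_1-n_2$. It gives $bv_2=0$ on $\G\cap B$. By (a), $b$ vanishes on a piece, so $b=0$.

Before proving (c) and (d), we claim that every piece contains a smaller one on which $u$ and $\nabla_\G\arg((n-1)u)$ are nonzero. By (a) we may assume $u\ne0$ on it. If the claim fails, then $(n-1)v$ is real on the piece for some $v=e^{i\theta}u$, $\theta\in\R$. If $n$ is not real, then $\ima n$ cannot vanish on the whole piece, and we contradict (iii) with $w=v$. If $n$ is real, (a) applies to $\ima v$. Hence $e^{i\theta}u$ is real in $\R^N$, which is impossible because $u-e^{ikx\cdot d}\to0$ at infinity.

(c) If $n$ is not real, (iii) gives $w=0$ on a piece, and hence $w\equiv0$. If $n$ is real, the claim and (iv) show that $w/\bar u$ equals a real constant $c$ on a piece. Apply (a) to $w-c\bar u$.

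(d) The function $\phi$ is smooth on $\overline D$. The claim and (v) give $\partial_\nu\phi=0$ on $\G$. Thus the zero extension $v$ of $\phi$ solves \eqref{eq:sys} with $w=u$. By (ii), $bu=0$ on $\G$, and so $b=0$.
\end{proof}

The next lemma uses the argument familiar from corner scattering \cite{HSV}, with Lemma \ref{lem:cons}(b) in place of a corner.

\begin{lem}\label{lem:nest}
Let $(D_1,n_1)$ be admissible with $D_1\in\cG_0$, and let $D_2\in\cD^M$. Suppose that $u_1$ agrees near infinity with a solution $u_2$ of $(\Delta+k^2)u_2=0$ in $D_2^e$. Then $D_1\subset D_2$ and $u_1=u_2$ in $D_2^e$.
\end{lem}

\begin{proof}
The two functions agree in the unbounded component $W$ of $D_1^e\cap D_2^e$. Suppose that $\partial W$ has a point in $D_2^e$. This point lies on $\partial D_1$, and near it $u_1=u_2$ on $\partial D_1$. Lemma \ref{lem:cons}(b), with second index $1$, gives $n_1\equiv1$, a contradiction. Since $D_2^e$ is connected, $W=D_2^e$.
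\end{proof}

\section{Zeros of the total field}\label{Sec:4}

By \eqref{eq:der}, a displacement of a boundary is invisible to first order where the field vanishes. We therefore need a bound for the order of vanishing along an arbitrary hypersurface. Choose $m_0=m_0(N,\ell)\ge1$ so that the dimension $J$ of the space of polynomials of degree at most $m_0$ in $N-1$ variables satisfies
\begin{equation}\label{eq:J}
J>N+\dim_\R\Pi_\ell .
\end{equation}
At points of $\partial D$, jets are computed from the exterior Taylor series.

\begin{lem}\label{lem:zeros}
There is a dense $G_\delta$ set $\cG_1\subset\cG_0$ with the following property. Let $D\in\cG_1$ and $p=(k,d,n)\in\Pi_\ell$, with $(D,n)$ admissible. Then, at every $x\notin D$, the $m_0$-jet of $u$ along any $C^{m_0}$ hypersurface through $x$ is nonzero.
\end{lem}

\begin{proof}
Fix $\ell$. After a permutation of coordinates, the hypersurface agrees to order $m_0$ with a graph $y\mapsto x+(y,P(y))$. Here $P$ is a real polynomial of degree at most $m_0$ with $P(0)=0$. Let $j(v)\in\C^J$ denote the $m_0$-jet of $v$ along this graph. Let $Z$ be the set of all $(D,p,x,P)$ with $D\in\cG_0$, $(D,n)$ admissible, $x\notin D$ and $j(u)=0$. We show that its projection is meagre.

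Fix a point of $Z$. By Lemma \ref{lem:diff}, the map $\Theta(g,p,x,P)=j(\hat u)$ is $C^1$ nearby. We claim that $\partial_g\Theta$ has real rank at least $2J-1$ at this point. Given the claim, choose a space $H$ of smooth functions of dimension $2J-1$ on which $\partial_g\Theta$ is injective. The mean value theorem gives \eqref{eq:lip} with $\tau=(p,x,P)$. By \eqref{eq:J}, $\tau$ has fewer than $2J-1$ real components, so Lemma \ref{lem:slice} applies.

To prove the claim, we first note that for small $\delta$, the map $j$ sends the solutions of $L_nv=0$ in $B(x,2\delta)$ onto $\C^J$. Indeed, rescale this ball to $B(0,2)$ and solve the Dirichlet problem with a harmonic polynomial as data. As $\delta\to0$, the solution converges to this polynomial near the origin, with all one-sided derivatives. The rescaled graph converges to a hyperplane. Every polynomial of degree at most $m_0$ on a hyperplane is the restriction of a harmonic polynomial of degree at most $m_0$, and surjectivity follows.

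Fix such a $\delta$, and a ball $B$ centered on $\partial D$ and disjoint from $B(x,2\delta)$. Let $\lambda$ be a complex linear functional on $\C^J$. By the local elliptic estimates there is $a_\lambda\in L^2(B(x,\delta))$, which we choose linearly in $\lambda$, such that $\lambda(j(v))=\int a_\lambda v\,dx$ for all solutions $v$ in $B(x,2\delta)$. Let $V_\lambda$ be the radiating solution of $L_nV_\lambda=-a_\lambda$. For real $h$ supported in $\partial D\cap B$, formula \eqref{eq:der} and the symmetry of the Green function give
\[
\ima\lambda(\partial_g\Theta[h])=k^2\int_{\partial D}\ima\bigl((n-1)uV_\lambda\bigr)h\,ds .
\]
If this vanishes for all such $h$, then $V_\lambda|_B\in\R\bar u$ by Lemma \ref{lem:cons}(c). Moreover, $\lambda\mapsto V_\lambda|_B$ is injective. For if $V_\lambda=0$ in $B$, then $V_\lambda=0$ outside $B(x,\delta)$, so $\int a_\lambda v\,dx=0$ for all solutions $v$ in $B(x,2\delta)$, and $\lambda=0$. Hence the annihilator of the range of $\partial_g\Theta$ has real dimension at most one.
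\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The set $\cG$ will be chosen inside $\cG_1$. If the far-field patterns agreed, Lemma \ref{lem:nest} would give $D_1\subset D_2$ and $u_1=0$ on $\partial D_2$. This contradicts Lemma \ref{lem:zeros}.
\end{proof}

\section{Proofs of the uniqueness theorems}\label{Sec:5}

From now on we apply Lemma \ref{lem:diff} with $m=m_0+4$, and we put
\[
r=r(m_0+4),\qquad M=M(N,\ell)=r\,(2m_0+2N+4).
\]
The first lemma shows that quadratic errors are negligible, despite the loss of derivatives and the zeros of the field.

\begin{lem}\label{lem:interp}
Let $\G$ be a compact $C^M$ hypersurface. Suppose that $f_i\to f$ in $C^{m_0+1}(\G)$, where the $m_0$-jet of $f$ is nowhere zero, and that $\eta_i\to0$ in $C^M(\G)$. Then
\[
\|\eta_i\|_{C^r}^2\le o(1)\,\|f_i\eta_i\|_{H^{-1/2}} .
\]
\end{lem}

\begin{proof}
Put $a=\|\eta_i\|_{L^\infty}$ and $\theta=r/M$. Interpolation gives $\|\eta_i\|_{C^r}\le Ca^{1-\theta}$. Hence $|\eta_i|\ge a/2$ on a surface ball of radius $\delta=ca^\theta$. By Taylor's formula, the $L^2$ norm of $f_i$ on this ball is at least $c\delta^{m_0+N}$ for large $i$. Therefore
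\[
\|f_i\eta_i\|_{H^{-1/2}}\ge\frac{\|f_i\eta_i\|_{L^2}^2}{\|f_i\eta_i\|_{H^{1/2}}}\ge c\,a^{1+\theta(2m_0+2N+1)} .
\]
By the choice of $M$, the last exponent is smaller than $2-2\theta$.
\end{proof}

The next lemma says that many deformations of a generic obstacle cannot be compensated by a real deformation of a competitor. We write $\G_j=\partial D_j$, and $\cS_j$ for the single layer potential of $(D_j,n_j)$ on $\G_j$.

\begin{lem}\label{lem:rank}
Let $(D_1,n_1)\ne(D_2,n_2)$ be admissible media with $D_1\in\cG_1$, $D_2\in\cD^M$, $n_1,n_2\in\cP_\ell$ and $u_1^\infty=u_2^\infty$. There are spaces $H\subset C^\infty(\G_1;\R)$ of arbitrarily large finite dimension with the following property. If $h\in H$ and $\sigma\in H^{-1/2}(\G_2)$ satisfy
\begin{equation}\label{eq:lin}
\cS_2\sigma=\cS_1\bigl(k^2(n_1-1)u_1h\bigr),\qquad \ima\bigl(\overline{(n_2-1)u_1}\,\sigma\bigr)=0\qquad\text{on }\G_2,
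\end{equation}
then $h=0$.
\end{lem}

\begin{proof}
{\bf Step 1. Geometry.}
By Lemma \ref{lem:nest}, $D_1\subset D_2$. We claim that there are a component $\Omega$ of $D_2$ and a ball $B$ centered on $\G_1$ such that
\[
\text{(A)}\quad \overline B\subset\Omega,\qquad\text{or}\qquad\text{(B)}\quad \overline\Omega\cap(\overline{D_1}\cup\overline B)=\emptyset .
\]
If $\G_1$ meets $D_2$, we have (A). Otherwise $\G_1\subset\G_2$, so $D_1$ is a union of components of $D_2$. Then $u_1=u_2$ on $\G_1$, and Lemma \ref{lem:cons}(b) gives $n_1=n_2$. As the media differ, $D_2$ has a further component, and we have (B).

{\bf Step 2. An orthogonality relation.}
Let $\mathcal V$ be the real vector space of all $v\in H^2(\Omega)$ such that
\[
(\Delta+k^2n_2)v=0\quad\text{in }\Omega,\qquad v=\rho\,\overline{(n_2-1)u_1}\quad\text{on }\partial\Omega,\qquad \rho\in C^2(\partial\Omega;\R).
\]
This Dirichlet problem is solvable under finitely many conditions on $\rho$, and $u_1\not\equiv0$ on $\partial\Omega$ by Lemma \ref{lem:zeros}. Hence $\dim\mathcal V=\infty$. For $v\in\mathcal V$, let $z\in H^2_{\mathrm{loc}}(\R^N)$ be the radiating solution of
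\[
(\Delta+k^2q_1)z=-k^2(q_1-n_2)\chi_\Omega v,
\]
and put $V=\chi_\Omega v+z$. Then $(\Delta+k^2q_1)V=0$ away from $\partial\Omega$.

Suppose that \eqref{eq:lin} holds with $h$ supported in $\G_1\cap B$. Put $\mu=k^2(n_1-1)u_1h$ and $U=\cS_1\mu$. The function $U$ is $H^2$ near $\partial\Omega$. It equals $\cS_2\sigma$ in $D_2^e$, by uniqueness for the exterior Dirichlet problem. In $\Omega$, the functions $\cS_2\sigma$ and $v$ solve the same equation. The jump relation and Green's formula therefore give
\begin{align*}
\int_{\partial\Omega}\sigma v\,ds&=\int_{\partial\Omega}(U\partial_\nu v-v\,\partial_\nu U)\,ds\\
&=\int_{\G_1}\chi_\Omega v\,\mu\,ds+k^2\int_\Omega(q_1-n_2)vU\,dx=\int_{\G_1}V\mu\,ds .
\end{align*}
The left side is real by \eqref{eq:lin}. Thus $h$ is orthogonal to the range of the real linear map
\[
\mathcal R:\ v\longmapsto\ima\bigl((n_1-1)u_1V\bigr)\big|_{\G_1\cap B},\qquad v\in\mathcal V .
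\]

{\bf Step 3. The range of $\mathcal R$ is infinite-dimensional.}
If $\mathcal Rv=0$, then $V|_B\in\R\bar u_1$ by Lemma \ref{lem:cons}(c). So it suffices to show that $\mathcal V_0=\{v\in\mathcal V:V|_B=0\}$ is finite-dimensional. Let $v\in\mathcal V_0$.

In case (A), unique continuation gives $z=-v$ in $\Omega$. Then $z$ is a radiating solution of the homogeneous equation with index $n_2$ in $\Omega$ and $q_1$ elsewhere. This index has nonnegative imaginary part, so $z=0$ and $v=0$.

In case (B), unique continuation gives $z=0$ in the connected set $\R^N\setminus\overline\Omega$. Hence $z\in H_0^2(\Omega)$ and $(\Delta+k^2)z=k^2(n_2-1)v$ in $\Omega$. Near $\partial\Omega$, the function $z$ solves the elliptic equation
\[
(\Delta+k^2n_2)\bigl[(n_2-1)^{-1}(\Delta+k^2)z\bigr]=0
\]
with $z=\partial_\nu z=0$ on $\partial \Omega$. The boundary estimate for $z$ and the interior estimate for $v$ yield $\|v\|_{H^2(\Omega)}\le C\|v\|_{L^2(\Omega)}$. By compactness of the embedding, $\dim\mathcal V_0<\infty$.

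Finally, take any number of linearly independent functions $e_i$ in the range of $\mathcal R$. Choose real $h_j\in C_c^\infty(\G_1\cap B)$ with $\int e_ih_j\,ds=\delta_{ij}$. By Step 2, the span $H$ of the $h_j$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\ell$ and write $p=(k,d,n_1,n_2)$. Let $Z_\ell$ be the Borel set of all $\omega=(D_1,D_2,p)$ satisfying the hypotheses of Lemma \ref{lem:rank}. We show that its projection to $\cD^\infty$ is meagre. The theorem then holds for the set $\cG$ obtained by removing these projections from $\cG_1$ for all $\ell$.

Fix $\omega_0=(D_1,D_2,p_0)\in Z_\ell$ and use coordinates $\omega=(g_1,g_2,p)$ centered at $D_1,D_2$. Let $z_j\in D_2$ and $T_\omega$ be given by Lemma \ref{lem:diff}(b) for the second medium. Define
\[
F(\omega)=\bigl((\hat u_2-\hat u_1)\circ x_{g_2},\ (u_2(z_j))_j\bigr),\qquad \tau(\omega)=\bigl(p,\ (u_2(z_j))_j\bigr)\in\R^l .
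\]
The map $F$, with first component in $H^{1/2}(\G_2)$, is of class $C^2$ with respect to $p$ and the $C^r$ norms of $g_1,g_2$. For $\omega\in Z_\ell$, Lemma \ref{lem:nest} shows that $\hat u_2-\hat u_1$ and its gradient vanish on $x_{g_2}(\G_2)$. Hence the first component of $F(\omega)$ is zero, and \eqref{eq:der} gives
\begin{equation}\label{eq:dF}
\partial_{g_2}F(\omega)[\eta]=T_\omega(f_\omega\eta),\qquad f_\omega=k^2J_{g_2}\cdot((n_2-1)u_1)\circ x_{g_2}.
\end{equation}
This remains true where the two boundaries touch.

Take $H$ from Lemma \ref{lem:rank} with $\dim H>l$. We verify \eqref{eq:lip} near $\omega_0$. If it fails, there are sequences $\omega_i,\tilde\omega_i\to\omega_0$ in $Z_\ell$ such that
\[
\tilde\omega_i-\omega_i=(t_ih_i,\eta_i,\pi_i),\qquad h_i\in H,\qquad\|h_i\|_{L^\infty}=1,\qquad t_i>0,
\]
and $|\tau(\tilde\omega_i)-\tau(\omega_i)|=o(t_i)$. In particular $\pi_i=o(t_i)$ and $F(\tilde\omega_i)-F(\omega_i)=o(t_i)$. We may assume $h_i\to h\ne0$.

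Put $\sigma_i=f_{\omega_i}\eta_i$. By Lemma \ref{lem:zeros}, the $m_0$-jet of $f_{\omega_0}$ is nowhere zero. Lemma \ref{lem:interp} therefore gives $\|\eta_i\|_{C^r}^2\le o(1)\|\sigma_i\|_{H^{-1/2}}$. Taylor's formula at $\omega_i$ and \eqref{eq:dF} now yield
\[
T_{\omega_i}\sigma_i+t_i\,\partial_{g_1}F(\omega_i)[h_i]=o\bigl(t_i+\|\sigma_i\|_{H^{-1/2}}\bigr).
\]
By \eqref{eq:below}, $\sigma_i/t_i$ is bounded in $H^{-1/2}(\G_2)$. Hence $T_{\omega_0}(\sigma_i/t_i)$ converges, and by \eqref{eq:below} again $\sigma_i/t_i$ converges to some $\sigma$. The first component of the limit equation is the first identity in \eqref{eq:lin}. Since $\eta_i$ is real, so is $\overline{f_{\omega_i}}\sigma_i$, and in the limit we get the second identity in \eqref{eq:lin}. Lemma \ref{lem:rank} gives $h=0$, a contradiction. Thus \eqref{eq:lip} holds, and Lemma \ref{lem:slice} completes the proof.
\end{proof}

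For Theorem \ref{thm:2} we also need local injectivity. It concerns \emph{all} pairs of media near a generic one, including analytic pairs whose boundaries cross. A local result for sound-soft obstacles is due to Stefanov and Uhlmann \cite{SU}.

\begin{lem}\label{lem:local}
Let $(D,n)$ be admissible with $D\in\cG_1$ and $n\in\cP_\ell$, and let $k>0$, $d\in\s^{N-1}$. There is a neighborhood of $(D,n)$ in $\cD^M\times\cP_\ell$ on which the far-field map is injective for every incident plane wave with parameters sufficiently close to $(k,d)$.
\end{lem}

\begin{proof}
Otherwise there are $(k_i,d_i)\to(k,d)$ and distinct media $(D_{g_i},n_i)$ and $(D_{g_i+\eta_i},n_i+b_i)$, both converging to $(D,n)$, with equal far-field patterns. Put $p_i=(k_i,d_i,n_i)$ and
\[
\sigma_i=f_{g_i,p_i}\eta_i,\qquad t_i=\|\sigma_i\|_{H^{-1/2}}+|b_i|,\qquad a_i=\|\eta_i\|_{C^r}+|b_i| .
\]
By Lemmas \ref{lem:zeros} and \ref{lem:interp}, $t_i>0$ and $a_i^2=o(t_i)$.

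Let $W_i$ be the extended field $\hat u$ of the second medium minus that of the first. Then $\|W_i\|_{C^2}=O(a_i)$ near $\G$, and $W_i$ vanishes in the connected region outside the graph of $\max(g_i,g_i+\eta_i)$. Every point of $\partial D_{g_i}$ is within distance $O(a_i)$ of this region. Hence $|W_i|+|\nabla W_i|=O(a_i^2)$ on $\partial D_{g_i}$. Taylor's formula at $(g_i,p_i)$ gives
\[
\bigl\|(\cS_{g_i,p_i}\sigma_i+\partial_nu[b_i])\circ x_{g_i}\bigr\|_{H^{1/2}(\G)}=o(t_i).
\]
Along a subsequence, $b_i/t_i$ and the numbers $\cS_{g_i,p_i}\sigma_i(z_j)/t_i$ converge. By \eqref{eq:below}, $(\sigma_i,b_i)/t_i$ then converges in norm to a pair $(\sigma,b)\neq(0,0)$, and $\overline{(n-1)u}\,\sigma$ is real.

The radiating function $\phi=\cS\sigma+\partial_nu[b]$ vanishes on $\G$, and hence in $D^e$. In $D$ it solves $(\Delta+k^2n)\phi=-k^2bu$, and its interior normal derivative is $\sigma$. Lemma \ref{lem:cons}(d) gives $\sigma=0$ and $b=0$, a contradiction.
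\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\mathcal B\subset\cD^\infty$ be the set of obstacles $D_1$ for which the conclusion fails for some pair of media in $\cK$, some $k\in I$ and some $d$. It suffices to show that $\overline{\mathcal B}\cap\cG=\emptyset$, since we may then take $\mathcal O=\cD^\infty\setminus\overline{\mathcal B}$.

Suppose that a sequence in $\mathcal B$ converges to $D\in\cG$. By compactness, along a subsequence the corresponding pairs of media and incident waves converge. The limits $(D,n_1)$ and $(D_2,n_2)$ are admissible and have the same far-field pattern. By Theorem \ref{thm:1} they coincide. Thus distinct media with equal far-field patterns converge to $(D,n_1)$, contrary to Lemma \ref{lem:local}.
\end{proof}

\section{Concluding remarks}

We have shown that a generic smooth penetrable obstacle, together with its constant or polynomial index, is determined by any one of its far-field patterns, in every dimension and at every wavenumber. Under a priori bounds the exceptional shapes form a nowhere dense set. Since far-field patterns are analytic, it is enough to observe them on a nonempty open subset of $\s^{N-1}$.

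The genericity is in the sense of category, and the proof does not decide whether a given shape is exceptional. It does not show that the exceptional set has measure zero, or that it is meagre in a space of analytic shapes. Two further questions remain open here: whether the competitor may be merely Lipschitz, and whether \emph{every} homogeneous obstacle is determined by one plane wave for almost every wavenumber.

\end{document}
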